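# Normality and intersection cohomology of framed nilpotent varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Li constructed semismall resolutions of certain subvarieties $E_\lambda$ of the framed representation space of the Jordan quiver, and decomposed the resulting perverse sheaves with complex coefficients. We prove that every $E_\lambda$ is normal and Cohen–Macaulay, with rational singularities. The case of one framing vector is the normality conjecture of Achar, Henderson and Jones for enhanced nilpotent orbit closures. We also extend Li's decomposition to arbitrary coefficient fields. Finally, we show that the stalks of his sheaves contain, up to Tate twist, every simple Hodge structure that occurs in a smooth projective variety.

## 1. Introduction

### 1.1. The varieties

All varieties are complex. Let $V=\mathbb C^n$ and $G=GL(V)$, and let $\mathcal N$ be the nilpotent cone. Write $O_\kappa$ for the nilpotent orbit of Jordan type $\kappa$.

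Fix $d=(d_1,\dots,d_m)$ with $d_i\ge1$ for $i<m$ and $d_m\geq 0$. Put $\mathbf E=\operatorname{End}V\times\prod_i V^{d_i}$. For an $m$-tuple of partitions $\lambda=(\lambda^1,\dots,\lambda^m)$ of total size $n$, let $E_\lambda\subset\mathbf E$ be the set of $(x,v_1,\dots,v_m)$ that admit an $x$-stable flag $0=V_0\subset\dots\subset V_m=V$ with
$$\dim V_i/V_{i-1}=|\lambda^i|,\qquad x|_{V_i/V_{i-1}}\in\overline{O_{\lambda^i}},\qquad v_i\in V_i^{d_i}.$$
These are the varieties of [Li], after transposing all linear maps and all partitions.

For a composition $b=(b_1,\dots,b_s)$ of $n$ with positive parts, let
$$X_b=\{(x,\ 0=F_0\subset\dots\subset F_s=V):\ \dim F_j/F_{j-1}=b_j,\ xF_j\subset F_{j-1}\}.$$
This is the cotangent bundle of a partial flag variety. The map $X_b\to\mathcal N$ is a semismall resolution of the orbit closure whose Jordan type has column lengths $b_1,\dots,b_s$ [BM].

For $e\in\mathbb Z_{\ge0}^s$, let $Z(b,e)$ be the total space of $\bigoplus_jF_j^{\oplus e_j}$ over $X_b$. Forgetting the flag gives a proper map
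$$\pi:Z(b,e)\to E(b,e)\subset\operatorname{End}V\times V^{|e|}$$
onto its reduced image. It is birational, because the flag is a rational function of $x$.

Suppose $b$ lists the columns of $\lambda^1$, then those of $\lambda^2$, and so on. Place $d_i$ vectors at the step of dimension $|\lambda^1|+\dots+|\lambda^i|$; vectors placed at the step $0$ vanish and are ignored. Then $E(b,e)=E_\lambda$.

For $\mathbf n=(n_1,\dots,n_m)$ with sum $n$ and a field $\Bbbk$, let $L_{\mathbf n}(\Bbbk)=R\pi_*\Bbbk[\dim Z]$ be the complex attached to $\lambda=((n_1),\dots,(n_m))$. Put $S_{\mathbf n}=\prod S_{n_i}$ and $G_{\mathbf n}=\prod GL_{n_i}$. Let $\mathcal N_{\mathbf n}$ be the nilpotent cone of $G_{\mathbf n}$.

### 1.2. Known results

Li [Li] proved that the maps $\pi$ are semismall resolutions, and that
$$L_{\mathbf n}(\mathbb C)\cong\bigoplus_{|\lambda^i|=n_i}\mathrm{IC}(E_\lambda)\otimes S^\lambda,\tag{1}$$
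where the $S^\lambda$ are the simple $S_{\mathbf n}$-modules. He asked for a local theory of these sheaves like those of [Lu] and [AH].

*Singularities.* For $m=1$, Kraft and Procesi [KP] proved that $E_\lambda$ is normal with rational singularities. For $d=(1,0)$, the $E_\lambda$ are the $G$-orbit closures in the enhanced nilpotent cone $\mathcal N\times V$ [AH]. Achar, Henderson and Jones conjectured that these are normal [AHJ, Conjecture 1.1]. They proved regularity in codimension one, and normality in special cases. To my knowledge the conjecture has remained open.

*Coherent cohomology.* Kato [Ka] and Grantcharov [Gr], extending work of Broer [Br], proved vanishing and generation theorems on $X_b$ for irreducible homogeneous bundles with dominant highest weight. These do not apply directly to $Z(b,e)$. The composition factors of $\operatorname{Sym}F_j^*$ need not be dominant, and they can have higher cohomology.

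*Stalks.* For $m=1$ [Lu] and for $d=(1,0)$ [AH], local intersection cohomology vanishes in odd degrees and is given by Kostka polynomials or Shoji's analogues. For $d=(1,0)$, Mautner [Ma] constructed affine pavings of the fibres of resolutions, and perverse parity sheaves. Shoji [Sh] obtained orthogonality relations and partial stalk formulas for $d=(1,\dots,1,0)$.

### 1.3. New results

The first theorem strengthens Li's theorem on resolutions.

**Theorem A.** *For all $b$ and $e$, we have $R\pi_*\mathcal O_{Z(b,e)}=\mathcal O_{E(b,e)}$. Hence, for all $m$, $d$ and $\lambda$, the variety $E_\lambda$ is normal and Cohen–Macaulay, with rational singularities. In particular, [AHJ, Conjecture 1.1] is true.*

By the Cauchy formula, Theorem A has the following consequence. For arbitrary partitions $\kappa^1,\dots,\kappa^s$, the bundle $\bigotimes_j\mathbb S_{\kappa^j}F_j^*$ on $X_b$ has no higher cohomology, and its sections are generated over $\mathbb C[\operatorname{End}V]$ by $\bigotimes_j\mathbb S_{\kappa^j}V^*$. Here $\mathbb S_\kappa$ is the Schur functor.

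The second theorem extends (1), which follows from its case $\Bbbk=\mathbb C$.

**Theorem B.** *For every field $\Bbbk$ there is an exact, fully faithful functor*
$$\mathsf I:\operatorname{Perv}_{G_{\mathbf n}}(\mathcal N_{\mathbf n},\Bbbk)\to\operatorname{Perv}_G(\mathbf E,\Bbbk)$$
*that sends $\mathrm{IC}(\prod_i O_{\lambda^i},\Bbbk)$ to $\mathrm{IC}(E_\lambda,\Bbbk)$ and the Springer sheaf to $L_{\mathbf n}(\Bbbk)$. Consequently*
$$\operatorname{End}L_{\mathbf n}(\Bbbk)\cong\Bbbk[S_{\mathbf n}],\qquad [L_{\mathbf n}(\Bbbk):\mathrm{IC}(E_\lambda,\Bbbk)]=\prod_i[\mathrm{Spr}_{GL_{n_i}}:\mathrm{IC}(O_{\lambda^i},\Bbbk)].$$
*There are no other composition factors, and $L_{\mathbf n}(\Bbbk)$ is semisimple if and only if $|S_{\mathbf n}|\neq0$ in $\Bbbk$.*

The third theorem shows that the local theory of [Lu] and [AH] does not extend to general $d$. Write $\mathcal{IH}^j_z(E_\lambda)=\mathcal H_z^{j-\dim E_\lambda}\mathrm{IC}(E_\lambda,\mathbb Q)$, with its mixed Hodge structure [Sa].

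**Theorem C.** *Let $X$ be a smooth projective variety and $H$ a simple Hodge substructure of $H^k(X,\mathbb Q)$. There exist $d=(d_1,0)$, a bipartition $\lambda$, a point $z\in E_\lambda$ and $j\equiv k\pmod 2$ such that a Tate twist of $H$ is a subquotient of $\mathcal{IH}^j_z(E_\lambda)$. In particular, already for $m=2$, the stalks can be nonzero in odd degrees and need not be of Tate type.*

Sections 2–4 prove Theorem A, which is the main result. We construct a class of complexes on $X_b$ with no higher cohomology. It is stable under tensoring with polynomial representations in $V^*$ and under adding a block to $b$. Theorems B and C are proved in Sections 5 and 6, independently of Theorem A.

## 2. Exotic sheaves

On $\widetilde{\mathcal N}=X_{(1^n)}$, put $\mathcal O(\mu)=\bigotimes_j((F_j/F_{j-1})^*)^{\otimes\mu_j}$ for $\mu\in\mathbb Z^n$. Thus $V^*$ has weights $\varepsilon_1,\dots,\varepsilon_n$, and the dominant weights are the weakly decreasing ones.

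Write $\nu\preceq\mu$ if $\nu$ lies in the convex hull of $S_n\mu$. Write $\nu\prec\mu$ if in addition $\nu\notin S_n\mu$; then $\|\nu\|<\|\mu\|$ for the Euclidean norm. Call $\Omega\subset\mathbb Z^n$ *saturated* if $\nu\preceq\mu\in\Omega$ implies $\nu\in\Omega$.

Let $\mathcal D$ be the bounded derived category of $G$-equivariant coherent sheaves on $\widetilde{\mathcal N}$. Let $\mathcal D_\Omega$ be the triangulated subcategory generated by the $\mathcal O(\nu)$ with $\nu\in\Omega$. Let $\mathsf p:\widetilde{\mathcal N}\to\mathcal N$ be the Springer map, and put $A_\beta=R\mathsf p_*\mathcal O(\beta)$.

We use the following properties of Bezrukavnikov's costandard exotic sheaves $\nabla_\mu\in\mathcal D$ [Be], forgetting the $\mathbb G_m$-grading.

* **(E1)** $\nabla_\mu\cong\mathcal O(\mu)$ in $\mathcal D/\mathcal D_{\prec\mu}$. In particular, $\nabla_0=\mathcal O$.
* **(E2)** $\operatorname{Hom}^\bullet(\mathcal O(\nu),\nabla_\mu)=0$ unless $\mu\preceq\nu$.
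* **(E3)** For a finite-dimensional $G$-module $M$, the object $M\otimes\nabla_\mu$ is an iterated extension of objects $\nabla_\nu$. If it lies in $\mathcal D_\Omega$ with $\Omega$ saturated, then only $\nu\in\Omega$ occur.
* **(E4)** $R\mathsf p_*\nabla_\mu\cong A_{\mu^+}$, where $\mu^+$ is the dominant weight in $S_n\mu$.

For (E1) and (E4), see [Ac, §§1.2, 1.4]. The first sentence of (E3) is proved in [MR, §4] for every $M$ with a good filtration, hence for every $M$ over $\mathbb C$.

The remaining assertions follow from the existence of the dual standard objects $\Delta_\nu$; see [Ac, §1.2] and [MR, §2.5]. Indeed, $\operatorname{Hom}^\bullet(\Delta_\nu,\nabla_\mu)$ is $\mathbb C$ in degree $0$ if $\nu=\mu$, and is zero otherwise. Moreover, for saturated $\Omega$, each of the families $(\Delta_\nu)_{\nu\in\Omega}$ and $(\nabla_\nu)_{\nu\in\Omega}$ generates $\mathcal D_\Omega$.

## 3. A class of complexes without higher cohomology

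### 3.1. Passing to partial flags

Write $X_b=G\times^P\mathfrak n_b$, with $P$ containing the standard Borel subgroup $B$. Let $W_b=\prod S_{b_j}$. Let $\mathcal D(b)$ be the bounded derived category of $G$-equivariant coherent sheaves on $X_b$. Put
$$\rho=(b_1-1,\dots,1,0,\ b_2-1,\dots,1,0,\ \dots,\ b_s-1,\dots,1,0).$$
It is essential below that every block of $\rho$ ends in $0$.

Let $Y=G\times^B\mathfrak n_b$, with inclusion $i:Y\to\widetilde{\mathcal N}$ and projection $f:Y\to X_b$. Define
$$\Pi\mathcal G=Rf_*Li^*(\mathcal G\otimes\mathcal O(-\rho)),\qquad \mathcal V_\mu=\Pi\mathcal O(\mu),\qquad\mathcal C_\mu=\Pi\nabla_\mu.$$
This follows the construction of parabolic exotic sheaves in [ACR]; we prove what we need about it. Let $\mathcal D(b)_{\prec\mu}$ be the triangulated subcategory generated by the $\mathcal V_\nu$ with $\nu\prec\mu$.

Call $\mu$ *strict* if it strictly decreases within each block. Bott's theorem gives:

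* If $\mu$ is strict and $\mu-\rho=(\gamma^1,\dots,\gamma^s)$, then $\mathcal V_\mu=\bigotimes_j\mathbb S_{\gamma^j}(F_j/F_{j-1})^*$.
* If $\mu$ is strict and $w\in W_b$, then $\mathcal V_{w\mu}=\mathcal V_\mu[-\ell(w)]$.
* If $\mu$ repeats an entry within a block, then $\mathcal V_\mu=0$.

**Lemma 3.1.**

(a) *$\operatorname{Hom}^\bullet(\mathcal V_\nu,\mathcal C_\mu)=0$ unless $\mu\preceq\nu$.*

(b) *Up to isomorphism, $\mathcal C_\mu$ is the unique object that is right orthogonal to $\mathcal D(b)_{\prec\mu}$ and isomorphic to $\mathcal V_\mu$ modulo $\mathcal D(b)_{\prec\mu}$.*

(c) *If $\mu$ is strict and $w\in W_b$, then $\mathcal C_{w\mu}\cong\mathcal C_\mu[-\ell(w)]$. If $\mu$ repeats an entry within a block, then $\mathcal C_\mu=0$.*

*Proof.* (a) We may assume that $\nu$ is strict. The group in question is
$$H^\bullet\big(Y,\ f^*\mathcal V_\nu^*\otimes\mathcal O(-\rho)\otimes Li^*\nabla_\mu\big)^G.$$
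The bundle $f^*\mathcal V_\nu$ is filtered by line bundles $\mathcal O(\xi)$ with $\xi\in\operatorname{conv}W_b(\nu-\rho)$. The terms of the Koszul resolution of $i_*\mathcal O_Y$ are filtered by line bundles $\mathcal O(\sigma)$, where $\sigma$ is a sum of distinct positive roots of the Levi subgroup of $P$. For such $\sigma$ we have $\rho-\sigma\in\operatorname{conv}W_b\rho$.

So if the group is nonzero, then some $\operatorname{Hom}^\bullet(\mathcal O(\xi+\rho-\sigma),\nabla_\mu)$ is nonzero. Both $\nu-\rho$ and $\rho$ are dominant for the Levi subgroup, so $\xi+\rho-\sigma\in\operatorname{conv}W_b\nu$. Now apply (E2).

(b) The object $\mathcal C_\mu$ has both properties, by (a) and (E1). Uniqueness holds because the right orthogonal of a triangulated subcategory embeds fully faithfully in the Verdier quotient.

(c) This follows from (b) and Bott's theorem. ∎

For $k\in\mathbb Z$, let $\mathcal A(b,k)\subset\mathcal D(b)$ be the class of iterated extensions of the objects
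$$\mathcal C_\mu[j],\qquad j\ge0,\quad \mu\text{ strict with all entries}\ge k.$$
The zero object is included.

**Lemma 3.2.**

(a) *If all entries of all weights of a finite-dimensional $G$-module $M$ are at least $l$, then $M\otimes\mathcal A(b,k)\subset\mathcal A(b,k+l)$.*

(b) *We have $\mathcal O\in\mathcal A(b,0)$. For every $k$ and every $\mathcal G\in\mathcal A(b,k)$, we have $H^{>0}(X_b,\mathcal G)=0$.*

*Proof.* (a) Let $\mu$ be strict with entries $\ge k$, and let $w_0$ be the longest element of $W_b$. By Lemma 3.1(c),
$$M\otimes\mathcal C_\mu\cong\Pi(M\otimes\nabla_{w_0\mu})[\ell(w_0)].$$
By (E1) and (E3), this is an iterated extension of objects $\mathcal C_\nu[\ell(w_0)]$, where all entries of $\nu$ are $\ge k+l$. Each of these is zero or has the form $\mathcal C_{\nu'}[\ell(w_0)-\ell(w)]$, with $w\in W_b$ and $\nu'=w^{-1}\nu$ strict.

(b) Let $\mu\preceq\rho$ be strict. Its entries are nonnegative, so $\mu\ge\rho$ entry by entry. The sums of the entries agree, so $\mu=\rho$.

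It follows that $\mathcal D(b)_{\prec\rho}=0$ and $\mathcal C_\rho=\mathcal V_\rho=\mathcal O$. It also follows, by Lemma 3.1(a), that $\operatorname{Hom}^\bullet(\mathcal O,\mathcal C_\mu)=0$ for every other strict $\mu$. Since $X_b$ has trivial canonical bundle, the Grauert–Riemenschneider theorem gives $H^{>0}(X_b,\mathcal O)=0$.

Thus $H^{>0}(X_b,\mathcal G)^G=0$ for all $k$ and all $\mathcal G\in\mathcal A(b,k)$. By (a), the same holds for $M\otimes\mathcal G$, for every $M$. Hence every isotypic component of $H^{>0}(X_b,\mathcal G)$ vanishes. ∎

### 3.2. Adding a block

Let $b=(b',c)$ with $b'$ nonempty. Put $F=F_{s-1}$ and $Q=V/F$. Restricting $x$ and the flag to $F$ defines a smooth morphism of stacks $[X_b/G]\to[X_{b'}/GL_{n-c}]$. Let $\iota:\mathcal D(b')\to\mathcal D(b)$ be the pullback, and put
$$\iota_k\mathcal G=\iota\mathcal G\otimes(\det Q^*)^{k}.$$

**Proposition 3.3.**

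(a) *For all $k\in\mathbb Z$, we have $\iota_k\mathcal A(b',k)\subset\mathcal A(b,k)$.*

(b) *If $c=1$ and $k\ge1$, then $\iota_k\mathcal A(b',0)[k-1]\subset\mathcal A(b,0)$.*

*Proof.* First suppose that $k=0$, or that $k=c=1$. For $\mu\in\mathbb Z^{n-c}$, put $\hat\mu=(\mu,k+c-1,\dots,k)$. We claim that
$$\iota_k\mathcal C_\mu\cong\mathcal C_{\hat\mu}\qquad\text{if $\mu$ is strict with nonnegative entries.}\tag{2}$$

We have $\iota_k\mathcal V_\nu=\mathcal V_{\hat\nu}$, and $\nu\prec\mu$ implies $\hat\nu\prec\hat\mu$. So $\iota_k\mathcal C_\mu\cong\mathcal V_{\hat\mu}$ modulo $\mathcal D(b)_{\prec\hat\mu}$. By Lemma 3.1(b), it remains to prove
$$\operatorname{Hom}^\bullet(\mathcal V_\nu,\iota_k\mathcal C_\mu)=0\qquad\text{for all strict }\nu\prec\hat\mu.\tag{3}$$

Let $\nu'$ consist of the first $n-c$ entries of $\nu$. All entries of $\nu$ are nonnegative, so $\mathcal V_\nu=\iota\mathcal V_{\nu'}\otimes\mathbb S_\gamma Q^*$ for a *partition* $\gamma$.

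Regard equivariant sheaves on $X_b$ as $P$-equivariant $\mathbb C[\mathfrak n_b]$-modules. The group in (3) is then $H^\bullet(P,\mathcal V_\nu^*\otimes\iota_k\mathcal C_\mu)$. If $P'$ is the parabolic subgroup attached to $b'$, then
$$P=(P'\times GL(Q))\ltimes\operatorname{Hom}(Q,F),\qquad\mathfrak n_b=\mathfrak n_{b'}\oplus\operatorname{Hom}(Q,F).$$
Compute the cohomology of the normal subgroup $\operatorname{Hom}(Q,F)$ by its Chevalley–Eilenberg complex, and take $GL(Q)$-invariants. This gives a spectral sequence converging to the group in (3), whose initial terms are sums of the groups
$$\operatorname{Hom}^\bullet_{\mathcal D(b')}(\mathcal V_{\nu'},\ \mathcal C_\mu\otimes K_{p,q}),\tag{4}$$
where
$$K_{p,q}=\Big(\mathbb S_\gamma Q\otimes(\det Q^*)^k\otimes{\textstyle\bigwedge^p}(F^*\otimes Q)\otimes\operatorname{Sym}^q(F^*\otimes Q)\Big)^{GL(Q)}.$$
The action of the centre of $GL(Q)$ shows that $K_{p,q}=0$ unless $|\gamma|+p+q=k$. Suppose that a group (4) is nonzero. There are two cases.

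*Case 1: $p=q=0$.* Then $|\gamma|=k$, so $\nu=\widehat{\nu'}$. Lemma 3.1(a) gives $\mu\preceq\nu'$, and hence $\hat\mu\preceq\nu$. This contradicts $\nu\prec\hat\mu$.

*Case 2: $p+q=1$.* Then $k=c=1$, $\nu=(\nu',0)$ and $K_{p,q}=F^*$. The object $\mathcal V_{\nu'}\otimes F=\Pi(\mathcal O(\nu')\otimes F)$ is an iterated extension of the $\mathcal V_{\nu'-\varepsilon_j}$. So Lemma 3.1(a) gives $\mu\preceq\nu'-\varepsilon_j$ for some $j$.

The weights $(\nu',0)\prec(\mu,1)$ have the same sum of entries, so their squared norms have the same parity. Hence $\|\nu'\|^2\le\|\mu\|^2-1$, and
$$\|\mu\|^2\le\|\nu'-\varepsilon_j\|^2=\|\nu'\|^2-2\nu'_j+1\le\|\mu\|^2-2\nu'_j.$$
Since $\nu'_j\ge0$, we get $\nu'_j=0$ and equality throughout. Thus $\mu$ is a permutation of $\nu'-\varepsilon_j$, which has an entry $-1$. This contradicts the assumption on $\mu$.

This proves (2), and with it (a) for $k=0$ and (b) for $k=1$.

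Part (a) for general $k$ follows from Lemma 3.2(a) and the identity
$$\iota_k\mathcal G=(\det V^*)^k\otimes\iota\big(\mathcal G\otimes(\det F^*)^{-k}\big).$$

For (b), the sequence $0\to Q^*\to V^*\to F^*\to0$ gives a distinguished triangle
$$\iota_k(F^*\otimes\mathcal G)[k-1]\to\iota_{k+1}\mathcal G[k]\to V^*\otimes\iota_k\mathcal G[k]\xrightarrow{+1}.$$
Now use induction on $k$ and Lemma 3.2(a). ∎

## 4. Proof of Theorem A

### 4.1. Vanishing

The direct image of $\mathcal O_{Z(b,e)}$ on $X_b$ is
$$\mathcal S(b,e)=\bigotimes_j(\operatorname{Sym}F_j^*)^{\otimes e_j}.$$
It is a direct sum of vector bundles, graded by degree in the vectors. We say that such a sum lies in $\mathcal A(b,0)$ if each graded piece does.

Writing $e=(e',e_s)$, we have
$$\mathcal S(b,e)=\iota\mathcal S(b',e')\otimes(\operatorname{Sym}V^*)^{\otimes e_s}.\tag{5}$$
By induction on $s$, Lemma 3.2 and Proposition 3.3(a) give $\mathcal S(b,e)\in\mathcal A(b,0)$. Therefore
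$$H^{>0}(Z(b,e),\mathcal O)=0.\tag{6}$$

Since $E(b,e)$ is affine, it remains to prove that it is normal. The ring $\Gamma(Z(b,e),\mathcal O)$ is the normalization of $\mathbb C[E(b,e)]$. So normality is equivalent to the surjectivity of
$$\mathbb C[\operatorname{End}V\times V^{|e|}]\to\Gamma(Z(b,e),\mathcal O).\tag{7}$$
As in Broer's approach to nilpotent varieties [Br], we pass this surjectivity from larger varieties to smaller ones. We need two such steps.

### 4.2. Lowering a vector

**Lemma 4.1.** *Suppose $j\ge2$ and $b_j=1$. Let $e$ be obtained from $\tilde e$ by moving one vector from step $j$ to step $j-1$. If $E(b,\tilde e)$ is normal, so is $E(b,e)$.*

*Proof.* The variety $Z(b,e)$ is a divisor in $Z(b,\tilde e)$. The direct image of its ideal sheaf on $X_b$ is $(F_j/F_{j-1})^*\otimes\mathcal S(b,\tilde e)$.

This sheaf is built by the recursion (5), with $\iota_1$ in place of $\iota$ at step $j$. By Proposition 3.3 it lies in $\mathcal A(b,0)$, so its $H^1$ vanishes. Hence $\Gamma(Z(b,\tilde e),\mathcal O)\to\Gamma(Z(b,e),\mathcal O)$ is surjective, and so is (7). ∎

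### 4.3. Merging the last blocks

**Lemma 4.2.** *Let $b=(b',c)$ and $e=(e',e_s)$. Put $\tilde b=(b',1^c)$ and $\tilde e=(e',0,\dots,0,e_s)$. If $E(\tilde b,\tilde e)$ is normal, so is $E(b,e)$.*

*Proof.* If $b'$ is empty, then $E(b,e)$ is a vector space, so assume it is not. The last $e_s$ vectors contribute a direct factor $V^{e_s}$ to both varieties, so we may also assume $e_s=0$.

Let $\widehat X$ be the variety of pairs $(x,F_\bullet)$, with $F_\bullet$ of type $b$, such that $xF_j\subset F_{j-1}$ for $j<s$. The endomorphism induced by $x$ on $Q$ is unrestricted. It defines a smooth morphism $r:[\widehat X/G]\to[\mathfrak{gl}_c/GL_c]$.

Fix a graded piece $\mathcal S$ of $\mathcal S(b',e')$, and use the same letter for its pullback to $\widehat X$. For a bounded complex $\mathcal M$ of equivariant coherent sheaves on $\mathfrak{gl}_c$, put
$$\Phi(\mathcal M)=R\Gamma(\widehat X,\mathcal S\otimes r^*\mathcal M).$$
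In the rest of this proof, $\mathcal N$ and $A_\beta$ refer to $GL_c$, and $\mathbb C_0$ is the skyscraper sheaf at $0\in\mathfrak{gl}_c$. Flat base change and the projection formula give
$$\Phi(\mathbb C_0)=R\Gamma(X_b,\iota\mathcal S),\qquad\Phi(A_\beta)=R\Gamma(X_{\tilde b},\ \iota_{\beta_c}\cdots\iota_{\beta_1}\mathcal S),$$
where each $\iota_{\beta_j}$ adds a block of size one. Since $A_0=\mathcal O_{\mathcal N}$, it suffices to prove that the restriction map
$$H^0\Phi(\mathcal O_{\mathcal N})\to H^0\Phi(\mathbb C_0)\tag{8}$$
is surjective.

*Step 1. If $\beta$ is dominant, then $\Phi(A_\beta)$ lies in degrees at most $\delta(\beta)=\sum_j\max(\beta_j-1,0)$.*

The positive entries $\beta_1,\dots,\beta_t$ come first. By Proposition 3.3(b),
$$\iota_{\beta_t}\cdots\iota_{\beta_1}\mathcal S[\delta(\beta)]\in\mathcal A((b',1^t),0).$$
The other entries satisfy $0\ge\beta_{t+1}\ge\dots\ge\beta_c$, and the classes $\mathcal A(\cdot,k)$ grow as $k$ decreases. So Proposition 3.3(a) applies to each remaining functor in turn. Lemma 3.2(b) now gives the bound.

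*Step 2. For $i\ge1$, the complex $\Phi(\bigwedge^i\mathfrak{gl}_c^*\otimes\mathcal O_{\mathcal N})$ lies in degrees at most $i-1$.*

The set of weights of $\bigwedge^i\mathfrak{gl}_c^*$ is saturated. By (E3) and (E4), the sheaf $\bigwedge^i\mathfrak{gl}_c^*\otimes\mathcal O_{\mathcal N}$ is an iterated extension of objects $A_\beta$, with $\beta$ a dominant weight in this set.

Such a $\beta$ is a sum of at most $i$ roots, so its positive entries sum to at most $i$. If $\beta\ne0$, it has a positive entry, and therefore $\delta(\beta)\le i-1$. This also holds for $\beta=0$. Apply Step 1.

*Step 3.* Let $\mathcal K=\bigwedge^\bullet\mathfrak{gl}_c^*\otimes\mathcal O_{\mathcal N}$ be the Koszul complex computing $\mathbb C_0\otimes^L\mathcal O_{\mathcal N}$ over $\mathbb C[\mathfrak{gl}_c]$. The cone of $\mathcal O_{\mathcal N}\to\mathcal K$ is an iterated extension of the objects $\bigwedge^i\mathfrak{gl}_c^*\otimes\mathcal O_{\mathcal N}[i]$ with $i\ge1$. By Step 2, $\Phi$ sends this cone to degrees $\le-1$. Hence $H^0\Phi(\mathcal O_{\mathcal N})\to H^0\Phi(\mathcal K)$ is surjective.

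The ideal of $\mathcal N$ is generated by a regular sequence of invariant polynomials vanishing at $0$. So each cohomology sheaf of $\mathcal K$ is a sum of copies of $\mathbb C_0$ with trivial $GL_c$-action, and $\mathcal H^0\mathcal K=\mathbb C_0$. By (6), $\Phi(\mathbb C_0)$ is concentrated in degree $0$. Thus $H^0\Phi(\mathcal K)\to H^0\Phi(\mathbb C_0)$ is an isomorphism, and (8) is surjective. ∎

### 4.4. Conclusion

We prove that $E(b,e)$ is normal by induction on the number of parts of $b$ that exceed $1$.

If there are none, Lemma 4.1 reduces us to the case where all vectors are at the last step. Then $E(b,e)=\mathcal N\times V^{|e|}$, which is normal by Kostant's theorem.

Otherwise, let $b_j$ be the last part exceeding $1$. By Lemma 4.1 we may assume $e_j=\dots=e_{s-1}=0$. The existence of $F_j,\dots,F_{s-1}$ then says only that $x|_{V/F_{j-1}}$ lies in the orbit closure with column lengths $b_j,\dots,b_s$. So $E(b,e)$ does not change when we permute these parts to put $b_j$ last. Lemma 4.2 replaces this last part by ones, and the induction hypothesis applies.

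Normality and (6) give $R\pi_*\mathcal O_{Z(b,e)}=\mathcal O_{E(b,e)}$. So $E(b,e)$ has rational singularities, and in particular it is Cohen–Macaulay. ∎

## 5. Proof of Theorem B

Let $\widehat E$ be the variety of triples $(x,v,V_\bullet)$, where $V_\bullet$ is a flag of type $\mathbf n$, the endomorphism $x$ is nilpotent and preserves $V_\bullet$, and $v_i\in V_i^{d_i}$. The projection $\tau:\widehat E\to\mathbf E$ is proper.

If $P$ is the stabilizer of a flag of type $\mathbf n$, then $\widehat E$ is induced from a $P$-equivariant affine space bundle over $\mathcal N_{\mathbf n}$. Shifted pullback followed by the induction equivalence gives a functor $A\mapsto\hat A$ on equivariant perverse sheaves. It is exact and fully faithful, commutes with duality, and preserves intermediate extensions [BBD, §4.2]. Define
$$\mathsf I(A)=R\tau_*\hat A.$$

For an orbit $O=\prod_iO_{\lambda^i}\subset\mathcal N_{\mathbf n}$, let $\widehat E_O$ be the locus where $\operatorname{gr}x\in O$, and put $a_O=\dim\widehat E_O$. The resolution $Z(b,e)\to E_\lambda$ factors through a surjection onto the closure of $\widehat E_O$. So this closure maps birationally onto $E_\lambda$, and
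$$a_O=\dim X_b+D,\qquad D=\sum_id_i\dim V_i.$$

The next estimate is a version of the dimension count in [Li].

**Lemma 5.1.** *The locus $Y_{O,O'}\subset\widehat E_O\times_{\mathbf E}\widehat E_{O'}$ where the two flags differ satisfies $2\dim Y_{O,O'}\le a_O+a_{O'}-2$.*

*Proof.* Let $x$ lie in a nilpotent $G$-orbit $C$. Every $x$-stable flag $V_\bullet$ with $\operatorname{gr}x\in O$ can be refined to a point of the fibre of $X_b\to\mathcal N$ over $x$. By semismallness, these flags form a variety of dimension at most $\frac12(a_O-D-\dim C)$.

So the triples $(x,V_\bullet,V'_\bullet)$ form a variety of dimension at most $\frac12(a_O+a_{O'})-D$. The vectors lie in $\prod_i(V_i\cap V_i')^{d_i}$. This space has dimension at most $D-1$, because $V_i\ne V_i'$ for some $i<m$, and $d_i\geq1$ for that $i$. ∎

*Exactness.* Choose a stratification of $\mathbf E$ adapted to $\mathsf I(A)$, such that the fibre dimension $f_O$ of each map $\widehat E_O\to\mathbf E$ is constant on each stratum $S$. We ignore empty fibres.

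If $f_O>0$, Lemma 5.1 gives $\dim S+2f_O<a_O$. If $f_O=0$, then $\dim S\le a_O$, with equality only if $S$ is dense in $\tau(\widehat E_O)$.

The restriction of $\hat A$ to $\widehat E_O$ lies in degrees $\le-a_O$. So for $z\in S$, the groups
$$H_c^\bullet(\tau^{-1}(z)\cap\widehat E_O,\hat A)$$
lie in degrees $\le2f_O-a_O\le-\dim S$. By proper base change, $\mathsf I(A)$ satisfies the support condition for perversity. By duality it is perverse. Hence $\mathsf I$ is exact.

*Simple objects.* Let $A=\mathrm{IC}(O,\Bbbk)$ with $O=\prod_iO_{\lambda^i}$. On $\widehat E_{O'}$ with $O'\ne O$, the complex $\hat A$ lies in degrees $<-a_{O'}$. So the stalk of $\mathsf I(A)$ on $S$ lies in degrees $<-\dim S$, unless $S$ is dense in $E_\lambda$.

The sheaf $\mathsf I(A)$ is self-dual. By birationality, it is constant of rank one on a dense open subset of $E_\lambda$. Therefore $\mathsf I(A)=\mathrm{IC}(E_\lambda,\Bbbk)$.

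Centralizers in $G_{\mathbf n}$ are connected, so these $A$ are all the simple objects. Thus the exact functor $\mathsf I$ is faithful.

*Fullness.* By Verdier duality and the Künneth formula,
$$\operatorname{Hom}(\mathsf IA,\mathsf IB)^*\cong H^0_c(\widehat E\times_{\mathbf E}\widehat E,\ \hat A\boxtimes\mathbb D\hat B).$$
On $Y_{O,O'}$ the coefficient complex lies in degrees $\le-a_O-a_{O'}$. By Lemma 5.1, the complement of the diagonal has compactly supported cohomology only in degrees $\le-2$. So the group above is isomorphic to
$$H^0_c(\widehat E,\hat A\otimes\mathbb D\hat B)\cong\operatorname{Hom}(A,B)^*.$$
A faithful functor that preserves the finite dimensions of Hom spaces is full.

Finally, base change shows that $\mathsf I$ sends the Springer sheaf to $L_{\mathbf n}(\Bbbk)$. The formula for the multiplicities follows. Over any field, the Springer sheaf is the Fourier transform of the intermediate extension of the local system attached to the regular representation of $S_{\mathbf n}$ [Ju, AHJR]. So its endomorphism algebra is $\Bbbk[S_{\mathbf n}]$, and it is semisimple when $|S_{\mathbf n}|\ne0$ in $\Bbbk$. Both properties pass to $L_{\mathbf n}(\Bbbk)$. Conversely, if $L_{\mathbf n}(\Bbbk)$ is semisimple, so is its endomorphism algebra $\Bbbk[S_{\mathbf n}]$. ∎

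## 6. Proof of Theorem C

Say that $H$ *occurs in* a projective variety $Y$ if a Tate twist of $H$ is a subquotient of $H^j(Y,\mathbb Q)$ for some $j\equiv k\pmod2$.

**Lemma 6.1.** *Let $T=\mathbb G_m$ act on a projective variety $Y$. If $H$ occurs in $Y^T$, it occurs in $Y$. The converse holds if $Y$ is smooth.*

*Proof.* For $N\gg0$, localization gives an isomorphism of mixed Hodge structures
$$H_T^N(Y)\cong\bigoplus_aH^{N-2a}(Y^T)(-a).$$
Take $N\equiv k\pmod 2$. The Gysin sequences
$$H_T^{j-2}(Y)(-1)\to H_T^j(Y)\to H^j(Y)$$
show that every simple subquotient of $H_T^N(Y)$ is a Tate twist of a subquotient of some $H^j(Y)$ with $j\equiv N\pmod 2$. The converse follows from the Białynicki-Birula decomposition. ∎

Consider the quiver
$$1\to2\to\dots\to9,\qquad 3\to\infty.$$
Its graph is the tree $T_{2,3,7}$, so it is wild. Ringel [Ri] proved that for any connected wild acyclic quiver with at least three vertices, every projective variety is a quiver Grassmannian. Thus $X\cong\operatorname{Gr}_u(R)$, the variety of subrepresentations with dimension vector $u$ of some representation $R$ of our quiver.

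We may assume that $R_3\to R_\infty$ is surjective, provided we only require that $H$ occurs in $\operatorname{Gr}_u(R)$. To see this, write $R=R'\oplus R''$, where $R'_3\to R'_\infty$ is surjective and $R''$ is supported at $\infty$. Let $T$ scale $R''$. The fixed locus in $X$ is a disjoint union of products of a variety $\operatorname{Gr}_{u'}(R')$ with an ordinary Grassmannian. By Lemma 6.1, $H$ occurs in some $\operatorname{Gr}_{u'}(R')$. Replace $(R,u)$ by $(R',u')$.

Put $V=R_1\oplus\dots\oplus R_9$. Let $x$ act by the arrows $R_i\to R_{i+1}$, and by zero on $R_9$. Let $v$ be a list of $d_1\geq1$ vectors spanning $\ker(R_3\to R_\infty)$. Put $z=(x,v)$.

For $U\in\operatorname{Gr}_u(R)$, let $U'\subset R_3$ be the preimage of $U_\infty$. Form the flag of partial sums of the list
$$U_9,\ U_8,\ \dots,\ U_1,\quad R_9,\ R_8,\ \dots,\ R_4,\quad U',\quad R_3,\ R_2,\ R_1,\tag{9}$$
omitting repetitions. Its type $b$ and its graded dimensions depend only on $u$. Place all the vectors at the step that ends with $U'$. This defines $e$. Let $Y$ be the fibre of $Z(b,e)\to\mathbf E$ over $z$.

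Let $T$ act on $R_i$ with weight $i$. It rescales $x$ and $v$, so it acts on $Y$. The fixed points are the graded flags in $Y$. Those with the graded dimensions of (9) form an open and closed subset of $Y^T$.

A graded flag with these dimensions is the same as a collection of subspaces $U_i\subset R_i$ and $U_3\subset U'\subset R_3$ of the prescribed dimensions. It lies in $Y$ exactly when
$$xU_i\subset U_{i+1}\quad(1\le i\le8),\qquad U'\supset\ker(R_3\to R_\infty).$$
The conditions on $x$ at all later steps of (9) hold automatically. So this open and closed subset is $\operatorname{Gr}_u(R)$. By Lemma 6.1, $H$ occurs in $Y$.

The complex $R\pi_*\mathbb Q[\dim Z(b,e)]$ is the image under $\mathsf I$ of the direct image along a semismall resolution of an orbit closure in $\mathcal N_{\mathbf n}$. By the decomposition theorem and Theorem B, it is a sum of sheaves $\mathrm{IC}(E_\lambda)$ with $d=(d_1,0)$.

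This decomposition lifts to Hodge modules [Sa]. Since $\pi$ is semismall, the multiplicity space of each summand $\mathrm{IC}(E_\lambda)$ is the top cohomology of the fibre over a general point of $E_\lambda$. It is therefore a sum of Tate structures, and $\dim Z(b,e)-\dim E_\lambda$ is even.

Taking stalks at $z$, we find that $H^j(Y)$ is a sum of Tate twists of groups $\mathcal{IH}_z^{j'}(E_\lambda)$ with $j'\equiv j\pmod 2$. Since $H$ is simple and occurs in $Y$, the theorem follows. For its last assertion, take $H=H^1(X,\mathbb Q)$ with $X$ an elliptic curve. ∎
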